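\documentclass[12pt]{amsart}
\usepackage{fullpage,url,amssymb,enumerate}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{On the equation $x^{13}+y^{13}=z^p$ for $p=5$, $7$, and $11$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p\in\{5,7,11\}$. We prove that every solution of $x^{13}+y^{13}=z^p$ in coprime integers has $xyz=0$. Best, Dahmen, and Freitas obtained this for $p=5$, and under GRH for $p=7$, by computing with Hilbert modular forms, unit sieves, Selmer groups, and Chabauty's method. Our proof is unconditional and consists of two descents at the prime $p$. Given three tabulated relative class numbers of cyclotomic fields, it can be checked by hand.
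\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime. This paper concerns the generalized Fermat equation
\begin{equation}\label{eqn:main}
x^{13}+y^{13}=z^p,\quad x,y,z\in\Z,\quad \gcd(x,y,z)=1.
\end{equation}
A solution $(a,b,c)$ is called trivial if $abc=0$, and no other solutions are expected to exist; we refer to~\cite{BCDY} for background. This expectation was confirmed by Kummer for $p=13$, in~\cite{BS} for $p=2$, and in~\cite{BVY} for $p=3$. Best, Dahmen, and Freitas~\cite[Theorem~1.1]{BDF} added $p=5$ and, conditionally on GRH, $p=7$. They use two Frey curves, two unit sieves, and Chabauty's method over a cubic field, each supported by computer calculations. For recent results of the modular method on $x^r+y^r=z^p$ with $r\mid z$ and $p$ large, see~\cite{BCDF}.

We give a shorter proof, which needs neither modular forms nor a computer. It also removes GRH, and it covers $p=11$ with hardly any extra work.

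\begin{theorem}\label{thm:main}
For $p\in\{5,7,11\}$, every solution to~\eqref{eqn:main} is one of $(\pm1,\mp1,0)$, $(\pm1,0,\pm1)$, and $(0,\pm1,\pm1)$.
\end{theorem}

We sort solutions by their behaviour at $p$. In Section~\ref{sec:reduction}, a congruence shows that $p\mid a+b$ or $p^2\mid ab$. In Section~\ref{sec:Kummer}, we exclude the first case by Kummer's infinite descent. The strategy of these two sections is due to Mih\u{a}ilescu~\cite{Mih}, who applied it to general prime exponents under a class number hypothesis. That hypothesis fails here for $p=7$, and we prove from scratch what we need.

The new step is the case $p^2\mid ab$. In Section~\ref{sec:descent} we study the descent map of one hyperelliptic curve $C$, and in Section~\ref{sec:points} we show that a solution would put too many points in one residue disk of $C$. Several ideas here are borrowed. Curves of this shape are attached to such equations in~\cite{DS,BDF}, and descent on them goes back to Faddeev~\cite{Fad}. Comparing the descent map with $p$-adic logarithms, after dividing a global point as far as it can be divided locally, is the method of McCallum~\cite{McC}, Poonen--Stoll~\cite{PS}, and Stoll~\cite{Stoll}. The use of many maps to the same Jacobian is in the spirit of Dem'janenko and Manin (see~\cite[Chapter~5]{Serre}). Section~\ref{sec:alternative} compares the proof with that of~\cite{BDF}, none of whose results we use.

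\subsection*{Tool and computational resource disclosure}

This paper was prepared by an AI language model, without computer algebra. The only numerical data taken from elsewhere are the three integers in~\eqref{eqn:h}.

\subsection*{Notation and conventions}

From now on $p\in\{5,7,11\}$. Fix roots of unity $\zeta$ and $\omega$ of orders $13$ and $p$, and put
\[
L^+=\Q(\zeta+\zeta^{-1}),\qquad L=\Q(\zeta),\qquad M=\Q(\zeta,\omega),\qquad \pi=1-\omega.
\]
At each prime $\fP\mid p$ of $M$ we have $\ord_\fP(\pi)=1$ and $\ord_\fP(p)=p-1$. As $p\nmid[M:L]$, an element of $L$ which is a $p$-th power in $M$ is a $p$-th power in $L$.

A bar denotes complex conjugation. Define $\iota,\sigma\in\Gal(M/\Q)$ by
\[
\iota:(\zeta,\omega)\mapsto(\zeta^{-1},\omega),\qquad \sigma:(\zeta,\omega)\mapsto(\zeta,\omega^4).
\]
The order of $p$ modulo $13$ is $4$ or $12$, so $-1$ is a power of $p$ modulo $13$. Hence \emph{$\iota$ fixes every prime of $M$ above $p$}. It also fixes the primes above $13$, since it lies in their inertia group.

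Let $V$ be the group of $\beta\in M^*$ such that $\iota(\beta)=\beta^{-1}$ and $p\mid\ord_\fq(\beta)$ for all primes $\fq\nmid13p$. The first condition forces $\ord_\fq(\beta)=0$ for $\fq\mid13p$, so $(\beta)$ is the $p$-th power of a fractional ideal.

\section{Reduction to two cases}\label{sec:reduction}

We begin with a criterion for being a $p$-th power in $M$. Let $\calA=\calA^+\times\calA^-$ be the $p$-part of the class group of $M$, decomposed under complex conjugation. The order of $\calA^-$ is the $p$-part of the relative class number $h^-_{13p}$ of $M$. The tables in~\cite{Was} (see also~\cite{OEIS}) give
\begin{equation}\label{eqn:h}
h^-_{65}=2^6,\qquad h^-_{91}=2^4\cdot7\cdot13\cdot37,\qquad h^-_{143}=5^2\cdot7\cdot61^2\cdot661\cdot83701.
\end{equation}
These values are unconditional. They come from the formula~\cite[Theorem~4.17]{Was}
\begin{equation}\label{eqn:formula}
h^-(N)=Q_Nw_N\prod_{\theta}\bigl(-\tfrac12B_{1,\theta}\bigr),\qquad B_{1,\theta}=\frac1{f_\theta}\sum_{n=1}^{f_\theta}n\,\theta(n),
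\end{equation}
for an imaginary abelian field $N$. Here $Q_N\in\{1,2\}$, $w_N$ is the number of roots of unity in $N$, and $\theta$ runs over the odd Dirichlet characters of $N$, with conductors $f_\theta$.

\begin{lemma}\label{lem:class}
Both $\iota$ and $\sigma$ act trivially on $\calA^-$.
\end{lemma}

\begin{proof}
By~\eqref{eqn:h}, $\calA^-$ is trivial unless $p=7$, when it has order $7$. In that case let $\rho$ be a primitive sixth root of unity, $\psi$ the character modulo $13$ with $\psi(2)=\rho$, and $\chi$ the Legendre symbol modulo $7$. The character $\theta=\psi\chi$ defines an imaginary sextic field $N\subset M$, which is fixed by $\iota$ and $\sigma$ because $\psi(-1)=\chi(4)=1$. The sum
\[
\frac1{91}\sum_{j=0}^6(i+13j)\,\chi(i+13j)
\]
equals $0,-1,0,-1,0,1$ for $i=1,\dots,6$, and is unchanged by $i\mapsto13-i$. Therefore
\[
-\tfrac12B_{1,\theta^m}=\rho^m+\rho^{2m}-\rho^{5m}\qquad(m=1,3,5).
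\]
The product of these three numbers is $|1+2\rho|^2=7$, so $7\mid h^-(N)$ by~\eqref{eqn:formula}. Since $7\nmid[M:N]$, the $7$-part of the class group of $N$ injects into $\calA$. Thus all of $\calA^-$ comes from $N$.
\end{proof}

\begin{lemma}\label{lem:power}
Let $\xi\in M^*$ generate the $p$-th power of a fractional ideal. Then $\xi$ is a $p$-th power in each of the following cases:
\begin{enumerate}[\upshape(a)]
\item $\xi\in V$ and $\bar\xi=\xi^{-1}$;
\item $\xi\in V$ or $\xi\in L$, and for every $\fP\mid p$ we have $\xi\equiv1\pmod{\pi^p}$ up to a $p$-th power in $M_\fP^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\sim$ for equality in $M^*/M^{*p}$.

(a) Let $(\xi)=\fa^p$. The class of $\fa$ lies in $\calA^-$ and is inverted by $\iota$, so it is trivial by Lemma~\ref{lem:class}. Hence $\xi\sim\epsilon$ for a unit $\epsilon$. As $\epsilon/\bar\epsilon$ is a root of unity, $\xi^2=\xi/\bar\xi\sim\omega^j$ for some $j$. Applying $\iota$ gives $\xi^{-2}\sim\omega^j$, so $\xi\sim1$.

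(b) Part (a) applies to $\xi/\bar\xi$, so $\bar\xi\sim\xi$. The extension $M(\xi^{1/p})/M$ is unramified away from $p$ by the assumption on $(\xi)$, and above $p$ by the congruence~\cite[Theorem~119]{Hecke}. By class field theory, the $p$-th power residue symbol of $\xi$ is then a character $\varphi_\xi:\calA\to\langle\omega\rangle$, which is trivial only if $\xi\sim1$. It satisfies
\[
\varphi_{\tau\xi}(\tau\fa)=\tau(\varphi_\xi(\fa))\qquad\text{for }\tau\in\Gal(M/\Q).
\]
Taking for $\tau$ complex conjugation shows that $\varphi_\xi$ is trivial on $\calA^+$. On $\calA^-$ we use Lemma~\ref{lem:class}. If $\xi\in V$, then $\tau=\iota$ gives $\varphi_\xi^{-1}=\varphi_\xi$ there. If $\xi\in L$, then $\tau=\sigma$ gives $\varphi_\xi=\varphi_\xi^4$ there. Either way $\varphi_\xi$ is trivial.
\end{proof}

Suppose for the rest of the proof that $(a,b,c)$ is a non-trivial solution to~\eqref{eqn:main}. Then $a$ and $b$ are coprime, so the factors of $c^p=\prod_{j=0}^{12}(a+\zeta^jb)$ are pairwise coprime away from $13$. Consequently
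\begin{equation}\label{eqn:factors}
p\mid\ord_\fq(a+\zeta^jb)\quad\text{for all }\fq\nmid13,\text{ and also for }\fq\mid13\text{ if }13\nmid c.
\end{equation}
For $13\nmid j$, the factor $a+\zeta^jb$ is a unit above $p$, since a prime above $p$ dividing it would also divide its image $a+\zeta^{-j}b$ under $\iota$. The element
\begin{equation}\label{eqn:beta}
\beta_0=-\frac{a+\zeta b}{\zeta a+b}
\end{equation}
lies in $V$ and satisfies $\bar\beta_0=\beta_0^{-1}$. By Lemma~\ref{lem:power}(a), it is a $p$-th power in $L$.

\begin{proposition}\label{prop:cases}
Either $p\mid a+b$, or $p^2\mid ab$ and $13\nmid c$.
\end{proposition}

\begin{proof}
Let $\phi$ be the automorphism $\zeta\mapsto\zeta^p$ of $L$. If $\gamma\in L$ is integral above $p$, then $\phi(\gamma)\equiv\gamma^p\pmod p$, and so $\phi(\gamma^p)\equiv(\gamma^p)^p\pmod{p^2}$. Apply this to the $p$-th power $-\zeta\beta_0=(a+\zeta b)/(a+\zeta^{-1}b)$. We find that $G=(a+\zeta b)^p(a+\zeta^{-p}b)$ is congruent to $\bar G$ modulo $p^2$. Expanded, this reads
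\begin{equation}\label{eqn:congruence}
\sum_{j=1}^pd_j(\zeta^j-\zeta^{-j})\equiv0\pmod{p^2},\qquad d_j=\binom pj\bigl(a^{p+1-j}b^j-a^jb^{p+1-j}\bigr).
\end{equation}
Use the integral basis $\zeta,\dots,\zeta^{12}$. For $p=5,7$, the coefficient of $\zeta^2$ is $d_2=\binom p2a^2b^2(a^{p-3}-b^{p-3})$. For $p=11$, the coefficient of $\zeta^7$ is $d_7-d_6=330\,a^5b^5(b^2-a^2)$. With Fermat's little theorem, we get $p\mid ab(a^2-b^2)$ in all cases. It follows that $p^2\mid d_j$ for all $j<p$, and then~\eqref{eqn:congruence} shows that $p^2$ divides $d_p=ab(b^{p-1}-a^{p-1})$.

Assume that $p\nmid a+b$. By the above, $p^2\mid ab$ or $a\equiv b\pmod{p^2}$. Put $\Phi=(a^{13}+b^{13})/(a+b)$. Then $\Phi/(a+b)^{12}$ is congruent modulo $p^2$ to $1$ in the first case and to $2^{-12}$ in the second.

Let $e=1$ if $13\mid c$, and $e=0$ otherwise. It is elementary that $\gcd(a+b,\Phi)=13^e$ and $\ord_{13}(\Phi)=e$ (see~\cite[Lemma~2.2]{DS}). So $13^{-e}\Phi$ and $13^e(a+b)$ are $p$-th powers, and $\Phi/(a+b)^{12}\in13^{13e}\Q^{*p}$. Now apply the Fermat quotient $\ell(t)=(t^{p-1}-1)/p$, a homomorphism $(\Z/p^2\Z)^*\to\F_p$. This gives $e\,\ell(13)=0$ in the first case, and $12\,\ell(2)+13e\,\ell(13)=0$ in the second. The table
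\[
\begin{array}{c|ccc}
p&\ell(2)&\ell(13)&12\,\ell(2)+13\,\ell(13)\\ \hline
5&3&2&2\\
7&2&2&1\\
11&5&10&3
\end{array}
\]
shows that $e=0$ in the first case, and that the second case does not occur.
\end{proof}

\subsection*{Overview of proof ingredients}

In both cases the solution is $p$-adically close to a trivial one, and Lemma~\ref{lem:power}(b) allows us to extract roots repeatedly until this closeness is used up. What remains then contradicts Lemma~\ref{lem:power}(a). If $p\mid a+b$, the roots are taken in $M^*$. If $p^2\mid ab$, they are taken in a Jacobian.

\section{A Kummer descent for the case $p\mid a+b$}\label{sec:Kummer}

Let $n\geq0$. We say that $\beta\in V\setminus\{1\}$ has \emph{level $n$} if
\begin{enumerate}[(i)]
\item $\ord_\fP(\beta-1)=pn$ for all $\fP\mid p$;
\item $p\mid\ord_\fq(\beta-1)$ for all $\fq\nmid13p$;
\item $\bar\beta=\beta^{-1}$ if $n$ is even, and $\bar\beta=\beta$ if $n$ is odd.
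\end{enumerate}

\begin{lemma}\label{lem:step}
If $\beta$ has level $n\geq1$, then it has a $p$-th root $\alpha\in M$ such that $\ord_\fP(\alpha-1)=p(n-1)+1$ for all $\fP\mid p$, and
\[
\beta_j=\frac{\alpha-\omega^j}{1-\omega^j\alpha}
\]
has level $n-1$ for $j=1,2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:power}(b), $\beta$ has a $p$-th root $\alpha$ in $M$. Then $\alpha\,\iota(\alpha)\in\langle\omega\rangle$, and multiplying $\alpha$ by $\omega$ multiplies this product by $\omega^2$. So exactly one root $\alpha$ satisfies $\iota(\alpha)=\alpha^{-1}$, and we choose it. By uniqueness, $\bar\alpha=\alpha^{-1}$ if $n$ is even and $\bar\alpha=\alpha$ if $n$ is odd. Substituting, we see that $\iota(\beta_j)=\beta_j^{-1}$ and that $\beta_j$ satisfies (iii) for $n-1$. For the valuations, we use
\[
\beta-1=\prod_{i=0}^{p-1}(\alpha-\omega^i),\qquad \beta_j-1=\frac{(1+\omega^j)(\alpha-1)}{1-\omega^j\alpha},
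\]
where $1+\omega^j$ is a unit.

Let $\fq\nmid13p$. If $\ord_\fq(\alpha)<0$, all $\alpha-\omega^i$ have the same valuation at $\fq$. Otherwise at most one of them has non-zero valuation, and this valuation is divisible by $p$ by (ii). In both cases $p$ divides $\ord_\fq(\beta_j)$ and $\ord_\fq(\beta_j-1)$. So $\beta_j$ lies in $V$ and satisfies (ii).

Let $\fP\mid p$. Then $\alpha\equiv1\pmod\fP$. If $\alpha\equiv\omega^i\pmod{\fP^2}$, then $1=\alpha\,\iota(\alpha)\equiv\omega^{2i}\pmod{\fP^2}$, so $p\mid i$. Hence $\ord_\fP(\alpha-\omega^i)=1$ for $0<i<p$. It follows that $\ord_\fP(\alpha-1)=p(n-1)+1$ and $\ord_\fP(\beta_j-1)=p(n-1)$.
\end{proof}

\begin{proposition}\label{prop:Kummer}
We have $p\nmid a+b$.
\end{proposition}

\begin{proof}
Suppose that $p\mid a+b$. Since $\beta_0-1=-(1+\zeta)(a+b)/(\zeta a+b)$, the element $\beta_0$ of~\eqref{eqn:beta} has the positive even level $(p-1)\ord_p(c)$. Repeated use of Lemma~\ref{lem:step} leads to an $\alpha$ with $\ord_\fP(\alpha-1)=1$ for which $\beta_1$ and $\beta_2$ have level $0$. By Lemma~\ref{lem:power}(a), both are $p$-th powers.

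Work in the ring of integers of $M_\fP$, for some $\fP\mid p$. The elements $\beta_j-1$ and
\[
\tau_j=\frac{\beta_j+1}{\beta_j-1}=\frac{1-\omega^j}{1+\omega^j}\cdot\frac{\alpha+1}{\alpha-1}
\]
are units. Raising to the $p$-th power is a ring homomorphism modulo $p$, so $\tau_1$, $\tau_2$, and
\[
2-\frac{\tau_2}{\tau_1}=2-\frac{(1+\omega)^2}{1+\omega^2}=\frac{\pi^2}{1+\omega^2}
\]
are $p$-th powers modulo $p$. But the last element has valuation $2$, whereas a non-unit that is a $p$-th power modulo $p$ has valuation at least $p-1\geq4$.
\end{proof}

\section{The descent map}\label{sec:descent}

Let $A=\zeta/(1+\zeta)^2$, a unit of $L^+$. Consider the hyperelliptic curve of genus $g=(p-1)/2$ over $L^+$ given by
\[
C:\ u(1-u)=Ax^p,\qquad\text{or equivalently}\qquad y^2=1-4Ax^p\quad\text{with }y=2u-1.
\]
It has one point at infinity, and the first equation shows that it has good reduction away from $p$. Let $J$ be its Jacobian. Over $M$, the automorphism $(x,y)\mapsto(\omega x,y)$ makes $J$ a $\Z[\omega]$-module. Let $T_0$ and $T_1$ be the points with $u=0$ and $u=1$. The function $f=u/(u-1)$ has divisor $p(T_0-T_1)$, and $f(\infty)=1$.

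We use the following standard facts on descent (see~\cite[\S\S2--3]{Sch}). The kernel $J[\pi]$ has order $p$ and is generated by $[T_0-T_1]$. For each field $F\supset L^+$, evaluating $f$ on divisors that avoid $T_0,T_1$ defines a homomorphism
\[
\delta:J(F)\to F^*/F^{*p},
\]
compatible with embeddings of fields over $L^+$. If $\omega\in F$, its kernel is $\pi J(F)$.

When $F$ is $L$, $M$, or a completion of one of them above $p$, we put
\[
J(F)^-=\{D\in J(F):\iota D=-D\}.
\]
Note that $\iota$ commutes with $\Z[\omega]$ and fixes $J[\pi]$ pointwise. Therefore $\pi$ acts injectively on $J(M_\fP)^-$, and $p$ acts injectively on all the groups $J(F)^-$.

\subsection{Global information}

\begin{proposition}\label{prop:global}
\
\begin{enumerate}[\upshape(a)]
\item The map $\delta$ is trivial on $J(L)^-$.
\item If $Q\in J(L)^-$ lies in $p^nJ(L_\fp)^-$ for every prime $\fp\mid p$ of $L$, then $Q\in p^nJ(L)^-$.
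\end{enumerate}
\end{proposition}

\begin{proof}
Let $Q\in J(M)^-$ and let $\xi$ represent $\delta(Q)$. At a prime $\fq\nmid p$, good reduction implies that $Q$ becomes divisible by $p$ over an unramified extension of $M_\fq$. So $p\mid\ord_\fq(\xi)$. Hence $\delta(Q)^2$ is represented by the element $\xi/\iota(\xi)$ of $V$. If $Q\in J(L)^-$, we can take $\xi\in L$, and Lemma~\ref{lem:power}(a) proves (a).

For (b), we show by induction on $r$ that a point $Q\in J(M)^-$ lying in $\pi^rJ(M_\fP)^-$ for all $\fP\mid p$ lies in $\pi^rJ(M)^-$. Let $r\geq1$. Then $\delta(Q)$ is trivial in each $M_\fP$, hence trivial by Lemma~\ref{lem:power}(b) applied to $\xi/\iota(\xi)$. So $Q=\pi Q'$ with $Q'\in J(M)$. We have $Q'+\iota Q'\in J[\pi]$, and after changing $Q'$ by an element of $J[\pi]$ we may assume that $Q'\in J(M)^-$. The injectivity of $\pi$ gives $Q'\in\pi^{r-1}J(M_\fP)^-$ for all $\fP$, which completes the induction.

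Taking $r=n(p-1)$, we obtain $Q=p^nD$ for a unique $D\in J(M)^-$. By uniqueness, $D$ is fixed by $\Gal(M/L)$.
\end{proof}

\subsection{Local information}\label{subsec:local}

Fix a prime $\fp\mid p$ of $L$. Let $k=L_\fp$, with ring of integers $R$ and residue field $\F=R/pR$. Superscripts $\pm$ now denote eigenspaces of $\iota$. As $[\F:\F_p]\geq4$ and $\iota$ has order $2$ on $\F$, we have
\begin{equation}\label{eqn:F}
\#\F^-\geq p^2,\qquad \F^-\cap\F_p=0.
\end{equation}
In particular, $S\mapsto S-S^p$ is a bijection of $\F^-$. Since $k/\Q_p$ is unramified, $t\mapsto1+pt$ induces an injective homomorphism $\F\to k^*/k^{*p}$. We use it to regard $\F$ as a subgroup of $k^*/k^{*p}$.

Recall that a regular differential $\eta$ on $C$ gives a continuous homomorphism $D\mapsto\int_D\eta$ on the points of $J$ over any finite extension of $k$. It is linear in $\eta$ and compatible with automorphisms of the field and of $C$. The common kernel of these homomorphisms is the finite torsion subgroup. Between two points that reduce to the same smooth point, the integral is computed by expanding $\eta$ in a local parameter and integrating term by term. None of this requires good reduction; see~\cite[\S\S4--5 and Appendix~A]{MP}.

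\begin{lemma}\label{lem:log}
Let $P=(x_0,y_0)\in C(k)$ with $x_0,y_0\in R^*$, and let $h\in xR[x]$ have degree at most $g$. Then
\[
\int_\infty^P\frac{dh}{y}\equiv\frac{h(x_0)}{y_0}\pmod p.
\]
\end{lemma}

\begin{proof}
We may take $h=x^i$ with $1\leq i\leq g$. The automorphism $\omega$ fixes $\infty$ and multiplies $\eta=dh/y$ by $\omega^i$, so
\[
(\omega^i-1)\int_\infty^P\eta=\int_P^{\omega P}\eta.
\]
The points $P$ and $\omega P$ have the same smooth reduction. Put $x=x_0(1+t)$. From $y^2=y_0^2-4Ax_0^p((1+t)^p-1)$ we see that $1/y-1/y_0$ lies in the ideal $(p,t^p)$ of $R[[t]]$. Thus
\[
\eta=\frac{dh}{y_0}+\sum_{j\geq1}c_jt^{j-1}\,dt,\qquad c_j\in R,\quad p\mid c_j\text{ for }j\leq p.
\]
At $t=\omega-1$, every term $c_jt^j/j$ is divisible by $\pi^2$. Hence $\int_P^{\omega P}\eta\equiv(\omega^i-1)x_0^i/y_0\pmod{\pi^2}$. This proves the congruence modulo $\pi$, which suffices because both sides lie in $k$.
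\end{proof}

Write $A=A_0^p(1+pA_1)$ with $A_0,A_1\in R^+$. Let $m$ run through $I=\{1,3,\dots,p-2\}$, and set
\[
v=1-4A_0x,\qquad h_m=v^{(p-m)/2}-1,\qquad \lambda_m(D)=\int_D\frac{dh_m}{y}.
\]
Modulo $p$, the equation of $C$ becomes $y^2=v^p$. The $dh_m/y$ form a basis of the regular differentials and are fixed by $\iota$. So $\lambda=(\lambda_m)_{m\in I}$ maps $J(k)^-$ to $(k^-)^I$ with finite kernel. The order of this kernel is prime to $p$, since $p$ acts injectively on $J(k)^-$. Put $\Lambda=(R^-)^I$.

\begin{proposition}\label{prop:local}
There is a constant $\kappa\in\F$ such that the following hold for all $D\in J(k)^-$.
\begin{enumerate}[\upshape(a)]
\item If $\lambda(D)\in p^n\Lambda$ with $n\geq0$, then $D\in p^nJ(k)^-$.
\item If $\lambda(D)\in\Lambda$, and $S\in\F^-$ is defined by $S-S^p\equiv\lambda_1(D)\pmod p$, then
\[
\delta(D)=\kappa S^p-2\sum_{m\in I}\frac{\lambda_m(D)}{m}\quad\text{in }\F.
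\]
\end{enumerate}
\end{proposition}

\begin{proof}
All congruences in this proof are modulo $p$. For each non-zero $s\in\F^-$, choose a lift $w\in R^-$ of $1/s$ and put $z=(1+w)/2$. By~\eqref{eqn:F}, both $z$ and $1-z$ are units. Take $x=z(1-z)/A_0$, so that $v=w^2$. Hensel's lemma gives a unique point $P=(x,y)\in C(k)$ with $y\equiv w^p$. It satisfies $\iota P=(x,-y)$, so $D_s=[P-\infty]$ lies in $J(k)^-$. Put also $D_0=0$. Lemma~\ref{lem:log} gives
\begin{equation}\label{eqn:logs}
\lambda_m(D_s)\equiv s^m-s^p.
\end{equation}

We claim that the $\F_p$-span $W$ of the vectors $(s^m-s^p)_{m\in I}$ is all of $\Lambda/p\Lambda=(\F^-)^I$. Denote the standard basis vectors of $\F^I$ by $\mathbf e_m$. If a vector-valued polynomial in $t$ of degree less than $p$ takes values in $W$ for all $t\in\F_p$, then its coefficients lie in $W$. Replacing $s$ by $ts$ and using $t^p=t$, we get $s^m\mathbf e_m\in W$ for $m\geq3$. Replacing $s$ by $s+ts'$ in this, we get $ms^{m-1}s'\mathbf e_m\in W$ for all $s,s'\in\F^-$. So $\F^-\mathbf e_m\subset W$ for $m\geq3$. Then $W$ contains $(s-s^p)\mathbf e_1$ for all $s$, hence also $\F^-\mathbf e_1$. This proves the claim.

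(a) By the claim, the $\lambda(D_s)$ generate a dense subgroup of $\Lambda$. So the compact group $\lambda(J(k)^-)$ contains $\Lambda$. Part (a) follows, as the kernel of $\lambda$ has order prime to $p$.

(b) Both sides of the formula are additive in $D$. By (a), both vanish if $\lambda(D)\in p\Lambda$. By the claim, it is therefore enough to treat $D=D_s$ with $s\neq0$, where $S=s$ by~\eqref{eqn:logs}. At the corresponding point $P$ we have $u\equiv(1+w^p)/2\equiv z^p$, so we can write
\[
u=z^p(1+p\mu),\qquad 1-u=(1-z)^p(1+p\nu),\qquad\mu,\nu\in R.
\]
Then $\delta(D_s)=\mu-\nu$ in $\F$. Multiplying the two equations gives $\mu+\nu\equiv A_1$. Adding them, and using $\frac1p\binom pm\equiv\frac1m$ for $m\in I$, gives
\[
\frac{A_1+w^p(\mu-\nu)}2\equiv\frac{1-z^p-(1-z)^p}{p}\equiv\frac{1-2^{1-p}}p-\sum_{m\in I}\frac{w^{p-m}}m.
\]
After multiplication by $2s^p$, this takes the form $\mu-\nu\equiv\kappa s^p-2\sum_m(s^m-s^p)/m$ with $\kappa$ independent of $s$. In view of~\eqref{eqn:logs}, this is the required formula.
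\end{proof}

\section{Rational points on $C$}\label{sec:points}

By Propositions~\ref{prop:cases} and~\ref{prop:Kummer}, our solution satisfies $13\nmid c$ and $p^2\mid ab$. Exchanging $a$ and $b$ if necessary, we have $\ord_p(b)=n+1$ for an integer $n\geq1$; here we use that $ab\neq0$. For $j\in\Z/13\Z$, put
\[
u_j=\frac{a+\zeta^{j+1}b}{(1+\zeta)(a+\zeta^jb)},\qquad
\xi_j=\frac{(a+\zeta^{j+1}b)(a+\zeta^{j-1}b)}{(a+\zeta^jb)^2}=1+\frac{(\zeta+\zeta^{-1}-2)\zeta^jab}{(a+\zeta^jb)^2}.
\]
Then $u_j(1-u_j)=A\xi_j$. By~\eqref{eqn:factors}, $(\xi_j)$ is the $p$-th power of a fractional ideal, and $\xi_j\equiv1\pmod{p^2}$. So Lemma~\ref{lem:power}(b) gives $\xi_j=x_j^p$ for a unique $x_j\in L$. The binomial theorem shows that
\begin{equation}\label{eqn:xj}
x_j\equiv1+p^n\varepsilon\zeta^j\pmod{p^{n+1}},\qquad\text{where}\quad\varepsilon=\frac{(\zeta+\zeta^{-1}-2)\,b}{p^{n+1}a}\in L^+
\end{equation}
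is a unit above $p$.

We have found thirteen points $P_j\in C(L)$, given by $(x,u)=(x_j,u_j)$. At every $\fp\mid p$ they have the same reduction as the point $O$ with $(x,u)=(1,1/(1+\zeta))$. This reduction is smooth, because $y(O)=(1-\zeta)/(1+\zeta)$ is a unit at $\fp$. We have $\iota(x_j)=x_{-j}$ and $\iota(u_j)=1-u_{-j}$. Thus $\iota P_j$ and $\iota O$ are the images of $P_{-j}$ and $O$ under the hyperelliptic involution, and
\[
Q_j=[P_j+P_{-j}-2O]\in J(L)^-.
\]

\subsection*{Completing the proof of Theorem~\ref{thm:main}}

Let $\fp\mid p$, with the notation of Section~\ref{subsec:local}. Define $s_0\in\F^-\setminus\{0\}$ by $y(O)\equiv s_0^{-p}\pmod p$, so that $v(O)\equiv s_0^{-2}\pmod p$. In terms of the parameter $x-1$ at $O$, the differential $dh_m/y$ has an expansion over $R$ with constant term
\[
\frac{h_m'(1)}{y(O)}\equiv2A_0\,m\,s_0^{m+2}\pmod p.
\]
Integrating and using~\eqref{eqn:xj}, we find that $\lambda(Q_j)\in p^n\Lambda$ and
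\begin{equation}\label{eqn:tangent}
p^{-n}\lambda_m(Q_j)\equiv2\varepsilon A_0s_0^3\,(\zeta^j+\zeta^{-j})\cdot m\,s_0^{m-1}\pmod p.
\end{equation}
Indeed, the term of degree $i\geq2$ in the integral has valuation at least $in-\ord_p(i)\geq n+1$. As this holds for every $\fp\mid p$, Propositions~\ref{prop:local}(a) and~\ref{prop:global}(b) show that $Q_j=p^nQ_j'$ with $Q_j'\in J(L)^-$.

Now fix $\fp$. The elements $\zeta^j+\zeta^{-j}$ span $\F^+$ over $\F_p$, and multiplication by $2\varepsilon A_0s_0^3$ maps $\F^+$ onto $\F^-$. So by~\eqref{eqn:tangent}, for \emph{every} $S\in\F^-$ there is an integer combination $D$ of the $Q_j'$ with
\[
\lambda_m(D)\equiv(S-S^p)\,m\,s_0^{m-1}\pmod p\qquad\text{for all }m\in I.
\]
By Proposition~\ref{prop:global}(a), $\delta(D)$ is trivial. Proposition~\ref{prop:local}(b) therefore gives
\[
\kappa S^p-2\,\frac{1-s_0^{p-1}}{1-s_0^2}\,(S-S^p)=0\qquad\text{for all }S\in\F^-.
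\]
The left hand side is a polynomial in $S$ of degree at most $p$. Its linear coefficient is non-zero, because $s_0\notin\F_p$. Yet by~\eqref{eqn:F} it has at least $p^2$ roots. This contradiction shows that all solutions to~\eqref{eqn:main} are trivial, and the trivial solutions are those listed in the theorem.\qed

\section{Alternative methods}\label{sec:alternative}

The proof in~\cite{BDF} calls on the modular method twice: for the solutions with $13\mid c$, and to remove an extraneous unit that comes from the pairs $(13^i,-13^i)$. These pairs have $p\mid a+b$, and by Proposition~\ref{prop:cases} so do the solutions with $13\mid c$. Section~\ref{sec:Kummer} thus replaces both modular arguments, while the congruence~\eqref{eqn:congruence} takes the place of the remaining sieve.

In the last case, the authors of~\cite{BDF} determine all points on a curve over the cubic subfield of $L$. This requires the rank of its Jacobian, which is where GRH enters for $p=7$. Over $L$ itself, a single solution gives thirteen points in one residue disk. There are then so many global points that no rank or generators are needed, and even the constant $\kappa$ can be left unknown.

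The modular method has the advantage of treating all exponents at once when $13\mid c$, as in~\cite[Theorem~1.2]{BDF}. Our argument depends on the class group of $\Q(\zeta,\omega)$ and handles one exponent at a time, so it does not recover that separate result.

\begin{thebibliography}{99}

\bibitem{BCDY} M.~A. Bennett, I.~Chen, S.~R. Dahmen, and S.~Yazdani, \emph{Generalized Fermat equations: a miscellany}, Int. J. Number Theory \textbf{11} (2015), 1--28.

\bibitem{BS} M.~A. Bennett and C.~M. Skinner, \emph{Ternary Diophantine equations via Galois representations and modular forms}, Canad. J. Math. \textbf{56} (2004), 23--54.

\bibitem{BVY} M.~A. Bennett, V.~Vatsal, and S.~Yazdani, \emph{Ternary Diophantine equations of signature $(p,p,3)$}, Compos. Math. \textbf{140} (2004), 1399--1416.

\bibitem{BDF} A.~J. Best, S.~R. Dahmen, and N.~Freitas, \emph{On the generalized Fermat equation $x^{13}+y^{13}=z^n$}, arXiv:2510.12092.

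\bibitem{BCDF} N.~Billerey, I.~Chen, L.~Dieulefait, and N.~Freitas, \emph{Legendre descent for generalized Fermat equations}, arXiv:2612.35775.

\bibitem{DS} S.~R. Dahmen and S.~Siksek, \emph{Perfect powers expressible as sums of two fifth or seventh powers}, Acta Arith. \textbf{164} (2014), 65--100.

\bibitem{Fad} D.~K. Faddeev, \emph{Invariants of divisor classes for the curves $x^k(1-x)=y^l$ in an $l$-adic cyclotomic field}, Trudy Mat. Inst. Steklov. \textbf{64} (1961), 284--293.

\bibitem{Hecke} E.~Hecke, \emph{Lectures on the theory of algebraic numbers}, Grad. Texts in Math. 77, Springer, 1981.

\bibitem{McC} W.~G. McCallum, \emph{On the method of Coleman and Chabauty}, Math. Ann. \textbf{299} (1994), 565--596.

\bibitem{MP} W.~McCallum and B.~Poonen, \emph{The method of Chabauty and Coleman}, in: Explicit methods in number theory, Panor. Synth\`eses 36, Soc. Math. France, 2012, 99--117.

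\bibitem{Mih} P.~Mih\u{a}ilescu, \emph{A cyclotomic investigation of the Fermat--Catalan equation}, arXiv:math/0702766.

\bibitem{OEIS} \emph{The On-Line Encyclopedia of Integer Sequences}, sequence A061653, \url{https://oeis.org/A061653}.

\bibitem{PS} B.~Poonen and M.~Stoll, \emph{Most odd degree hyperelliptic curves have only one rational point}, Ann. of Math. (2) \textbf{180} (2014), 1137--1166.

\bibitem{Sch} E.~F. Schaefer, \emph{Computing a Selmer group of a Jacobian using functions on the curve}, Math. Ann. \textbf{310} (1998), 447--471.

\bibitem{Serre} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, 3rd ed., Vieweg, 1997.

\bibitem{Stoll} M.~Stoll, \emph{Chabauty without the Mordell--Weil group}, in: Algorithmic and experimental methods in algebra, geometry, and number theory, Springer, 2017, 623--663; arXiv:1506.04286.

\bibitem{Was} L.~C. Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Grad. Texts in Math. 83, Springer, 1997.

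\end{thebibliography}

\end{document}
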